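\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem*{mainthm}{Main theorem}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemmab}[subsubsection]{Lemma}
\newtheorem{propositionb}[subsubsection]{Proposition}
\newtheorem{corollaryb}[subsubsection]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fX}{\mathfrak X}
\newcommand{\tX}{\widetilde X}
\newcommand{\bA}{\overline{\mathcal A}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SP}{\mathrm{Sp}}
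\newcommand{\GSp}{\mathrm{GSp}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}

\title{Parahoric minimal compactification and a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Stroh's theorem on the minimal compactification of
Siegel varieties with parahoric level at $p$. The compactification is built,
and its boundary is determined, without boundary charts at parahoric level and
without Fourier--Jacobi expansions. A dimension count shows that no boundary
component lies in characteristic $p$, and Zariski's main theorem then identifies
the strata.

\medskip\noindent\textsc{R\'esum\'e.}
On red\'emontre le th\'eor\`eme de Stroh sur la compactification minimale en
niveau parahorique. Un calcul de dimension remplace les cartes au bord et les
d\'eveloppements de Fourier--Jacobi.
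\end{abstract}

\maketitle

Fix integers $g\geq 2$ and $n\geq 3$, a prime $p\nmid n$, and a non-empty subset
$\mathcal D=\{d_1<\dots<d_s\}$ of $\{1,\dots,g\}$. We study the
$\Z[1/n]$-scheme $\cA_{g,n,0}$ classifying principally polarized abelian schemes
$G_0$ of dimension $g$, with a principal level $n$ structure and a chain
\[
H_1\subset\dots\subset H_s\subset G_0[p]
\]
of totally isotropic finite locally free subgroups of ranks $p^{d_i}$. Put
$G_i=G_0/H_i$, and for $0\le i\le s$ let $\omega_i$ be the Hodge line bundle of
$G_i$. Without the subgroups $H_i$ one has a smooth scheme $\cA_{g,n}$, which
Faltings and Chai compactified in \cite{FC}. The scheme $\cA_{g,n,0}$ has bad
reduction at $p$, and its minimal compactification is due to Stroh
\cite{S2}. We reprove his result. The complete statement is
Theorem~\ref{thm}.

\begin{mainthm}[Stroh]
The scheme
\[
\cA^*_{g,n,0}=\Proj\Big(\bigoplus_{k\ge0}
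\mathrm H^0\big(\cA_{g,n,0}\,,\ \textstyle\bigotimes_{i=0}^s\omega_i^k\big)\Big)
\]
is a normal projective compactification of $\cA_{g,n,0}$ over $\Z[1/n]$. Each
$\omega_i$ extends to a line bundle on it, and the product of these bundles is
ample. Its boundary strata are Siegel varieties of smaller genus with parahoric
level.
\end{mainthm}

Stroh's proof starts from his toroidal compactifications at parahoric level
\cite{S1}. It goes on through Fourier--Jacobi expansions, a Koecher principle
resting on the geometry of the ordinary locus, a passage to large auxiliary
level, and a computation of complete local rings. The later and more general
constructions of Lan \cite{L3,L4}, Madapusi Pera \cite{MP} and Wu \cite{Wu}
(see also \cite{MW}) define the compactifications by normalization. They too
find the minimal strata by first describing the toroidal boundary at the bad
prime.

The proof below needs none of these steps. We take an arbitrary normal
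compactification over which the $G_i$ extend, and contract it by means of the
$\omega_i$. Passing to abelian parts maps each piece of the resulting boundary
finitely to the Siegel variety that it ought to be. The danger is that the piece
has extra components in characteristic $p$. Krull's principal ideal theorem,
applied on the \emph{smooth} compactification of $\cA_{g,n}$, rules them out
(Proposition~\ref{dim}). It is then enough to count complex points.

Three ideas are taken from \cite{S2}, which adapts \cite[V.2]{FC}: to form the
Stein factorization with all the $\omega_i$ at once, to separate cusps by toric
and abelian degrees, and to exploit the normality of $\cA_{g,n,0}$. That
boundary points lift to characteristic zero was shown by Lan \cite{L1} using
degeneration data. Dimension counts along the toroidal boundary are familiar
from the study of stratifications in characteristic $p$, see for instance
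\cite{EG}. Our contribution is to see that such a count can replace the boundary
charts.

The last assertion of Theorem~\ref{thm} is about the toroidal compactifications
of \cite{S1}, and they appear only there. The Fourier--Jacobi theory of
\cite[\S2]{S2} is not part of the theorem, and we do not reprove it.

\subsection*{Plan of the article}
The first part recalls the good reduction theory and derives the dimension
estimate from it. The second part proves a positivity property of the Hodge
bundles and extends the $G_i$ to an auxiliary compactification. The third part
constructs $\cA^*_{g,n,0}$ and determines its strata.

\section{Reminders on the compactifications of $\cA_{g,n}$}

\subsection{Combinatorial data}
Let $V=\Z^{2g}$ with its standard symplectic form, and let $\fC$ be the set of
its totally isotropic direct summands. Put $W=V/pV$. Let $\Fl$ be the set of
flags $L=(L_1\subset\dots\subset L_s)$ of totally isotropic subspaces of $W$
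with $\dim L_i=d_i$, and let $L^0\in\Fl$ be the standard flag. Write
$\Gamma_N\subset\SP(V)$ for the principal congruence subgroup of level $N$, and
$\Gamma_{n,0}$ for the stabilizer of $L^0$ in $\Gamma_n$. The group $\Gamma_n$
surjects onto $\SP(W)$, so it is transitive on $\Fl$.

Let $V'\in\fC$ have image $W'$ in $W$, and let $L\in\Fl$. Denote by $\bar L_i$
the image of $L_i\cap W'^\perp$ in $W'^\perp/W'$. As in \cite[\S1.2]{S1}, we
attach to $(V',L)$ its \emph{type} $(m,a)$, given by
\[
m_i=\dim(L_i\cap W'),\qquad a_i=\dim\bar L_i\qquad(1\le i\le s).
\]

\begin{lemmab}\label{flags}
Let $(V',L)$ have type $(m,a)$.
\begin{enumerate}
\item[(i)] Every isotropic flag of dimensions $(a_i)$ in $W'^\perp/W'$ equals
$\bar L'$ for some pair $(V',L')$ of type $(m,a)$.
\item[(ii)] If $(V',L')$ has type $(m,a)$, there is $\gamma\in\Gamma_n$ with
$\gamma V'=V'$ and $\gamma L=L'$. If moreover $\bar L=\bar L'$, one can choose
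$\gamma$ acting trivially on $V'^\perp/V'$.
\end{enumerate}
\end{lemmab}

\begin{proof}
Let $r=\rk V'$ and $e_i=d_i-m_i-a_i$. By the Bruhat decomposition, some
symplectic basis of $W$ is adapted to both $W'$ and $L$. This gives a splitting
$W=W'\oplus(W'^\perp/W')\oplus W''$ and dual bases $(x_j)$ of $W'$ and $(x_j^*)$
of $W''$ such that
\[
L_i=\langle x_1,\dots,x_{m_i}\rangle\oplus\bar L_i\oplus
\langle x^*_{r-e_i+1},\dots,x^*_r\rangle .
\]
The numbering is possible because $L_s$ never contains both $x_j$ and $x_j^*$.
Changing the middle summand proves (i).

For (ii), put $L'$ in the same form. We obtain $\bar\gamma\in\SP(W)$ that
preserves $W'$, sends $L$ to $L'$, and induces on $W'^\perp/W'$ any prescribed
symplectic automorphism taking $\bar L$ to $\bar L'$. After rescaling $x_1$ and
$x_1^*$, its determinant on $W'$ is $1$. So $\bar\gamma$ is an $\F_p$-point of
$(\SL_r\times\SP_{2g-2r})\ltimes U$, where $U$ is the unipotent radical of the
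stabilizer of $V'$. If $\bar L=\bar L'$, we take it in $\SL_r\ltimes U$. In both
cases the group of $\F_p$-points is generated by root elements. We lift these to
root elements with parameter in $n\Z$.
\end{proof}

For $\gamma\in\Gamma_n$, the pairs $(\gamma^{-1}V',L^0)$ and $(V',\gamma L^0)$
have the same type. Part (ii) therefore gives the following.

\begin{corollaryb}\label{cusps}
Sending $V''$ to the type of $(V'',L^0)$ is a bijection from the set of
$\Gamma_{n,0}$-orbits in $\Gamma_nV'$ onto the set of types of the pairs
$(V',L)$, $L\in\Fl$.
\end{corollaryb}

\subsection{Semi-abelian schemes}
For a semi-abelian scheme $G$, let $\omega_G$ be the determinant of its sheaf of
invariant differentials. All bases are noetherian. We use four standard facts.
\begin{enumerate}
\item[(S1)] Over a normal base, a homomorphism of semi-abelian schemes given on
a dense open subset extends uniquely \cite[I.2.7]{FC}.
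\item[(S2)] If $G$ has constant toric rank, it is an extension of an abelian
scheme $A$ by a torus $T$, functorially and compatibly with base change
\cite[I.2.11]{FC}. Then $\omega_G\simeq\det\mathrm X(T)\otimes_\Z\omega_A$,
where $\mathrm X(T)$ is the sheaf of characters.
\item[(S3)] For abelian varieties with semistable reduction over a complete
discretely valued field, the abelian part of the reduction is an additive
functor that commutes with duality (\cite[IX.5]{SGA7}, \cite[II.2]{FC}).
\item[(S4)] If the base is normal and of finite type over $\Z$, and $G$ is
generically abelian, a positive power of $\omega_G$ is globally generated
\cite[IX.2.1]{MB}.
\end{enumerate}

\subsection{Stratification of $\cA^*_{g,n}$}
For $N\ge3$ and $V'\in\fC$, let $\cA_{V',N}$ be the $\Z[1/N]$-scheme of
principally polarized abelian schemes $A$ with a symplectic similitude
$(V'^\perp/V')\otimes\Z/N\simeq A[N]$. The multiplier $\Z/N\simeq\mu_N$ is part
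of the data, so in genus $0$ this scheme is $\Spec\Z[\zeta_N,1/N]$. It is smooth
and irreducible, and for $V'=0$ it is $\cA_{g,N}$.

We need the following results of Faltings and Chai
\cite[IV.5.7, IV.6.7, V.2.5, V.2.7, V.5.8]{FC}; see also
\cite[6.4.1.1, 7.2.4.1, 7.3.3.4]{L2}. They will be used for $N=n$, and over $\Q$
for $N=np$. The cone decomposition is chosen smooth, projective and without
self-intersections.
\begin{enumerate}
\item[(F1)] The scheme $\cA_{g,N}$ is dense and open in a normal projective
$\Z[1/N]$-scheme $\cA^*_{g,N}$, on which the Hodge bundle extends to an ample
line bundle $\omega$. This scheme is stratified by the $\cA_{V',N}$,
$V'\in\fC/\Gamma_N$. The group $\GSp(V/NV)$ acts on it, and $\gamma\in\SP(V)$
maps $\cA_{V',N}$ to $\cA_{\gamma V',N}$ by transport of the level structure.
Over $\Q$, the scheme $\cA^*_{g,n}$ is the quotient of $\cA^*_{g,np}$ by
$\GSp(W)$, and on each stratum the quotient map forgets the level $p$ structure.
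\item[(F2)] There is a projective compactification $\bA_{g,N}$ of $\cA_{g,N}$,
with a morphism $\tau\colon\bA_{g,N}\to\cA^*_{g,N}$ extending the identity. It is
stratified by irreducible subschemes, whose closures are regular and are unions
of strata. Each stratum is smooth and surjective over a stratum of
$\cA^*_{g,N}$.
\item[(F3)] The universal abelian scheme extends to a semi-abelian scheme $G$ on
$\bA_{g,N}$, and $\omega_G=\tau^*\omega$. On the formal completion along
$\tau^{-1}(\cA_{V',N})$, the toric part $T$ of $G$ has rank $\rk V'$, and the
level structure identifies $T[N]\subset G[N]$ with
$V'/NV'\subset V'^\perp/NV'^\perp$. The abelian part, with its induced
polarization and level structure, defines a morphism from this completion to
$\cA_{V',N}$. It agrees with $\tau$ on the underlying reduced scheme.
\end{enumerate}

From now on we write $Y$, $Y^*$ and $\overline Y$ for $\cA_{g,n}$, $\cA^*_{g,n}$
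and $\bA_{g,n}$. All dimensions are Krull dimensions of schemes of finite type
over $\Z$. The next estimate is the key to the proof.

\begin{propositionb}\label{dim}
Let $P$ be an integral scheme of finite type over $\Z$, and let
$f\colon P\to Y^*$ send its generic point into a stratum $S'$. For every stratum
$S$ of $Y^*$ and every irreducible component $K$ of $f^{-1}(S)$,
\[
\dim K-\dim S\ \ge\ \dim P-\dim S'.
\]
\end{propositionb}

\begin{proof}
Put $\delta=\dim P-\dim S'$. Choose a stratum $C'$ of $\overline Y$ above $S'$,
and let $D$ be its closure. The subscheme $P^\circ=f^{-1}(S')$ is dense and open
in $P$. By (F2), $P^\circ\times_{S'}C'$ is smooth and surjective over $P^\circ$,
of pure dimension $\delta+\dim D$. Its closure $\overline P$ in
$P\times_{Y^*}D$ has the same pure dimension. It is proper over $P$, hence
surjects onto $P$.

Let $K^\circ$ be the complement in $K$ of the other components of $f^{-1}(S)$.
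Choose a point of $\overline P$ above $K^\circ$. Its image in $D$ lies in a
stratum $C\subset D$ above $S$. Since $C$ and $D$ are regular, $C$ is locally
cut out in $D$ by $\dim D-\dim C$ equations. By Krull's theorem, every component
of the inverse image of $C$ in $\overline P$ has dimension at least
$\delta+\dim C$. The part $E$ of this inverse image lying above $K^\circ$ is
open in it and non-empty. As a set, $E$ is contained in $K\times_SC$. Since
$C\to S$ is smooth,
\[
\delta+\dim C\ \le\ \dim E\ \le\ \dim K+\dim C-\dim S.\qedhere
\]
\end{proof}

\section{Hodge bundles}

\subsection{Flags of subgroups}
Let $S=\cA_{V',n}$ be a stratum of $Y^*$, with universal abelian scheme $A$. Let
$\cF_S$ be the $S$-scheme of all chains $H_1\subset\dots\subset H_s\subset A[p]$
of finite locally free subgroups, with no condition of rank or isotropy. The
algebras $\cO_{H_i}$ are locally free quotients of the vector bundle
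$\cO_{A[p]}$. In this way $\cF_S$ is a closed subscheme of a finite disjoint
union of products of Grassmannians over $S$. On $\cF_S$ put
\[
\cM_i=\omega_{A/H_i}\otimes\omega_A^{-1}.
\]
The next lemma is a form of the classical computation of the discriminant of an
isogeny.

\begin{lemmab}\label{ample}
The line bundle $\bigotimes_{i=1}^s\cM_i$ is ample relative to $S$.
\end{lemmab}

\begin{proof}
The dualizing sheaf of the finite flat morphism $A\to A/H_i$ is the ratio of the
two canonical bundles, that is, the pull-back of $\cM_i^{-1}$. Base change to
the zero section gives an isomorphism of vector bundles
$\cO_{H_i}^\vee\simeq\cO_{H_i}\otimes\cM_i^{-1}$ on $\cF_S$. Taking
determinants, we find $\cM_i^{\rk H_i}\simeq(\det\cO_{H_i})^2$. Now
$\det\cO_{H_i}$ is the Pl\"ucker bundle of the $i$-th Grassmannian.
\end{proof}

For $a=(a_i)$, let $\cF_{S,a}\subset\cF_S$ be the closed subscheme where $H_i$
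has rank $p^{a_i}$ and $H_s$ is totally isotropic. If non-empty, it is a Siegel
variety with parahoric level, as one sees by discarding zeros and repetitions
among the $a_i$. When $(m,a)$ is the type of $(V',L^0)$, it is the variety
denoted $\cA_{V',n,0}$ in \cite{S2}. For $V'=0$ we get
\[
X:=\cA_{g,n,0},
\]
which is thus projective over $Y$. We use one fact about bad reduction.
\begin{enumerate}
\item[(N)] The schemes $\cF_{S,a}$ are flat over $\Z[1/n]$ and normal.
\end{enumerate}
Indeed, they are smooth away from $p$, and by G\"ortz \cite{Go} they are flat at
$p$ with reduced special fibre. Normality follows from Serre's criterion. If
$\cF_{S,a}$ is non-empty, its generic fibre is finite over $S_\Q$ and is covered
by the irreducible scheme $\cA_{V',np}\otimes\Q$. So $\cF_{S,a}$ is then
\emph{integral of dimension $\dim S$}.

\subsection{Extension of the chain of isogenies}

\begin{lemmab}\label{model}
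There is a normal integral scheme $\tX$, projective over $\overline Y$, in which
the inverse image of $Y$ is $X$, and over which $G_0\to\dots\to G_s$ extends to
a chain of isogenies of semi-abelian schemes. Here $G_0$ is the pull-back of
$G$, and the kernel of $G_0\to G_i$ is a flat closed subgroup $H_i$ of $G_0[p]$.
\end{lemmab}

\begin{proof}
Embed $X$ in a projective space $\mathbb P$, and take its closure in
$\mathbb P\times\overline Y$. Since $X\to Y$ is proper, nothing is added above
$Y$. By \cite[I.5.2.2]{RG}, after a blow-up with centre disjoint from $X$, the
$H_i$ extend to closed subschemes of $G[p]$ that are flat over the base. Let
$\tX$ be the normalization of this blow-up. It contains $X$ by (N).

By flatness, the parts of $H_i$ and $H_i\times_{\tX}H_i$ above $X$ are
schematically dense. So the $H_i$ are nested subgroups over all of $\tX$. The
quotient $G_i=G_0/H_i$ is a smooth separated algebraic space in groups
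\cite[6.3]{Ar}, with semi-abelian fibres. Multiplication by $p$ induces a
quasi-finite separated morphism $G_i\to G_0$, so $G_i$ is a scheme
\cite[II.6.16]{Kn}.
\end{proof}

We fix such an $\tX$, and write $\omega_i=\omega_{G_i}$ on it. We shall need no
description of its boundary.

\section{Minimal compactification}

By (S4) there is $\ell>0$ such that, for $1\le i\le s$, the bundle
$\omega_i^\ell$ is the pull-back of $\cO(1)$ under a morphism from $\tX$ to a
projective space $\mathbb P_i$. Define $X^*$ by the Stein factorization
\[
\tX\xrightarrow{\ q\ }X^*\longrightarrow
Y^*\times\mathbb P_1\times\dots\times\mathbb P_s ,
\]
and let $u\colon X^*\to Y^*$ be the first projection. The scheme $X^*$ is
integral, normal and projective over $\Z[1/n]$. The morphism $q$ is surjective
with geometrically connected fibres, and $q_*\cO_{\tX}=\cO_{X^*}$. All the
$\omega_i^\ell$, $0\le i\le s$, come from $X^*$, and their product is the
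pull-back of an ample bundle.

For a stratum $S$ of $Y^*$, let $Z_S$ be $u^{-1}(S)$ with its reduced structure.

\begin{proposition}\label{rho}
\textup{(i)} Each $\omega_i$ is the pull-back of a line bundle on $X^*$, again
denoted $\omega_i$. The bundle $\cL=\bigotimes_{i=0}^s\omega_i$ is ample on
$X^*$.

\textup{(ii)} The scheme $Z_S$ is a disjoint union of open and closed subschemes
$Z_{S,m,a}$, equipped with finite $S$-morphisms
\[
\rho\colon Z_{S,m,a}\longrightarrow\cF_{S,a},
\]
with the following property. At a geometric point $z$ of $\tX$ above
$Z_{S,m,a}$, the isogeny $G_{0,z}\to G_{i,z}$ has degree $p^{m_i}$ on toric
parts, and $\rho(q(z))$ is the chain of kernels of these isogenies on abelian
parts.
\end{proposition}

\begin{proof}
Fix $S$, and restrict everything to an open subset of $Y^*$ in which $S$ is
closed. Let $\hat q\colon\fX\to\fX^*$ be the formal completion of $q$ along the
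inverse images of $S$. For a coherent sheaf $\mathcal E$ on $\tX$, the theorem
on formal functions \cite[III.4.1.5]{EGA} gives
$\hat q_*\widehat{\mathcal E}=(q_*\mathcal E)^\wedge$. In particular
$\hat q_*\cO_\fX=\cO_{\fX^*}$.

\emph{Abelian parts.} Apply (S2) on each infinitesimal neighbourhood. Over
$\fX$, the group $G_i$ is then an extension of an abelian scheme $A_i$ by a
torus $T_i$. By (F3), $A_0$ is the pull-back of $A$ under a morphism $\fX\to S$.
The kernels of the isogenies $A_0\to A_i$ are killed by $p$, so they lift this
morphism to $\tilde\rho\colon\fX\to\cF_S$. The isogeny $T_0\to T_i$ has locally
constant degree $p^{m_i}$, and the map
$\det\mathrm X(T_i)\to\det\mathrm X(T_0)$ is $p^{m_i}$ times an isomorphism.
Hence
\begin{equation}\tag{3.A}\label{hodge}
\omega_i\simeq\omega_0\otimes\tilde\rho^*\cM_i\qquad\text{on }\fX .
\end{equation}

\emph{Descent.} Let $F$ be a reduced geometric fibre of $q$ above $Z_S$. It is
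proper and connected, and $\tilde\rho$ maps it into a geometric fibre of
$\cF_S\to S$. By \eqref{hodge}, the bundles $\tilde\rho^*\cM_i^\ell$ are trivial
on $F$. Lemma~\ref{ample} shows that $\tilde\rho$ is constant on $F$. Since
$\hat q$ is closed and surjective, $\tilde\rho=\rho\circ\hat q$ for a continuous
map $\rho\colon\fX^*\to\cF_S$. The homomorphism
$\cO_{\cF_S}\to\tilde\rho_*\cO_\fX=\rho_*\cO_{\fX^*}$ makes $\rho$ a morphism of
locally ringed spaces. The locally constant functions $m_i$ also descend to
$\fX^*$, because the fibres of $q$ are connected.

\emph{Proof of} (i). We have $\omega_0=q^*u^*\omega$. So for $i\geq1$,
\eqref{hodge} says that $\omega_i|_\fX$ is the pull-back of a line bundle on
$\fX^*$. By the projection formula, that line bundle is
$(q_*\omega_i)^\wedge$. Thus $q_*\omega_i$ is invertible at the points of $Z_S$,
and $q^*q_*\omega_i\to\omega_i$ is an isomorphism above them. As $S$ is
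arbitrary, $\omega_i$ descends to $X^*$. The map $q^*$ is injective on Picard
groups, so $\cL^\ell$ is the ample bundle mentioned before the proposition.

\emph{Proof of} (ii). The restriction $\rho\colon Z_S\to\cF_S$ is a morphism of
proper $S$-schemes. It pulls back $\bigotimes\cM_i$ to
$\cL\otimes u^*\omega^{-s-1}$, which is $S$-ample. So it is finite. Define
$Z_{S,m,a}$ by fixing the $m_i$ and the ranks $p^{a_i}$ of the subgroups. Since
$Z_S$ is reduced, it remains to check that the kernel of $A_{0,z}\to A_{s,z}$ is
totally isotropic for each point $z$ of $\tX$ above $S$.

Let $(B,\lambda)$ be a principally polarized abelian variety and
$\varphi\colon B\to B'$ an isogeny with kernel $H\subset B[p]$. Write
$p=\psi\varphi$. Then $p\lambda=\varphi^t\psi^t\lambda$ and
$\ker(\psi^t\lambda)=H^\perp$. Therefore $H$ is totally isotropic if and only if
$p\lambda=\varphi^t\mu\varphi$ for some homomorphism $\mu\colon B'\to B'^t$. Now
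choose a complete trait mapping to $\tX$, with closed point going to $z$ and
generic point going into $X$. Such an identity holds for $G_0\to G_s$ at the
generic point. By (S3) it holds for the abelian parts at the closed point.
\end{proof}

\begin{corollary}\label{open}
The morphism $q$ identifies $X$ with the dense open subscheme $u^{-1}(Y)$ of
$X^*$. The morphism $u_\Q$ is finite.
\end{corollary}

\begin{proof}
For $S=Y$, the composite $\rho\circ q$ is the identity of $X$. So
$q\colon X\to u^{-1}(Y)$ is a surjective closed immersion into a reduced scheme,
hence an isomorphism. In characteristic zero every $\cF_{S,a}$ is finite over
$S$, so the proper morphism $u_\Q$ has finite fibres.
\end{proof}

We turn to the complex points of the boundary.

\begin{proposition}\label{complex}
Let $S=\cA_{V',n}$. The set $Z_{S,m,a}(\C)$ is non-empty if and only if $(m,a)$
is the type of $(V',L)$ for some $L\in\Fl$. In that case
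$\rho\colon Z_{S,m,a}(\C)\to\cF_{S,a}(\C)$ is bijective.
\end{proposition}

\begin{proof}
We work over $\Q$. Through the level $p$ structure, each $L\in\Fl$ defines a
surjective morphism $\cA_{g,np}\to X$ over $Y$. Since $\cA^*_{g,np}$ is normal
and $u$ is finite, it extends to a surjective morphism
$\nu_L\colon\cA^*_{g,np}\to X^*$ over $Y^*$. By density,
\[
\nu_{\gamma L}\circ\gamma=\nu_L\qquad\text{for }\gamma\in\GSp(W).
\]
Fix $y\in S(\C)$ and a point $v\in\cA_{V',np}(\C)$ above it. By (F1), $\GSp(W)$
is transitive on the points of $\cA^*_{g,np}(\C)$ above $y$. So the points of
$X^*(\C)$ above $y$ are the $\nu_L(v)$, $L\in\Fl$.

We claim that $\nu_L(v)$ lies in $Z_{S,m,a}$, where $(m,a)$ is the type of
$(V',L)$, and that $\rho(\nu_L(v))$ is the flag $\bar L$ in
$W'^\perp/W'\simeq A_y[p]$. Choose a $\C[[t]]$-point of $\cA^*_{g,np}$ with
closed point $v$ and generic point in $\cA_{g,np}$. By properness it lifts to
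$\bA_{g,np}$, and its image under $\nu_L$ lifts to $\tX$. By (S1), the two lifts
give the same semi-abelian scheme $G_0$ over $\C[[t]]$. The group $G_0[p]$ is
\'etale with generic fibre $W$. By (F3), its special fibre is $W'^\perp$, with
toric part $W'$. The subgroup $H_i$ is the closure of $L_i$, so its special
fibre is $L_i\cap W'^\perp$. The kernels on toric and abelian parts are
therefore $L_i\cap W'$ and $\bar L_i$. This proves the claim.

The first assertion follows. So does the surjectivity of $\rho$, by
Lemma~\ref{flags}(i). For injectivity, suppose that $L$ and $L'$ give the same
type and that $\bar L=\bar L'$. Take $\gamma$ as in Lemma~\ref{flags}(ii),
acting trivially on $V'^\perp/V'$. It fixes $v$ by (F1). Hence
$\nu_{L'}(v)=\nu_{\gamma L}(\gamma v)=\nu_L(v)$.
\end{proof}

For $V'\in\fC$, put $Z_{V'}=Z_{S,m,a}$, where $S=\cA_{V',n}$ and $(m,a)$ is the
type of $(V',L^0)$.

\begin{corollary}\label{strata}
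The locally closed subschemes $Z_{V'}$, for $V'\in\fC/\Gamma_{n,0}$, form a
partition of $X^*$, and $\rho\colon Z_{V'}\to\cA_{V',n,0}$ is an isomorphism.
The closure of each $Z_{V'}$ is a union of members of this partition.
\end{corollary}

\begin{proof}
Suppose that $Z_{S,m,a}$ is non-empty. We have $\dim X^*=\dim Y$. By
Proposition~\ref{dim} applied to $u$, every irreducible component of
$Z_{S,m,a}$ has dimension at least $\dim S$. But $\rho$ is finite, and
$\cF_{S,a}$ is integral of dimension $\dim S$. So every component dominates
$\cF_{S,a}$. In particular $Z_{S,m,a}$ has complex points.
Proposition~\ref{complex} and Corollary~\ref{cusps} now show that the non-empty
$Z_{S,m,a}$ are exactly the $Z_{V'}$, one for each class in $\fC/\Gamma_{n,0}$.

Take a complex point of $\cF_{S,a}$ lying over its generic point. The number of
its preimages is the sum of the degrees over $\cF_{S,a}$ of the components of
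$Z_{S,m,a}$. By Proposition~\ref{complex} this number is $1$. So the reduced
scheme $Z_{S,m,a}$ is integral, and $\rho$ is finite and birational. Its target
is normal by (N), so it is an isomorphism.

Finally, apply Proposition~\ref{dim} to the closure $P$ of $Z_{V'}$. For any
$S$, each component of $P\cap Z_S$ has dimension at least $\dim S$. It is
therefore one of the $Z_{S,m,a}$.
\end{proof}

To state the theorem in full, we recall what is meant by a toroidal
compactification $\bA_{g,n,0}$ of $X$, attached to a cone decomposition $\Sigma$
(\cite[th.~3.2.7.1]{S1}, with auxiliary level $n$).\footnote{In the notation of
\cite{S2}, we take the normalization of
$\bA_{g,0}\times_{\bA_g}\bA_{g,n}$. The space is also treated as normal in
\cite[\S3]{S2}.}
It is a normal algebraic space, proper over $Y^*$, in which $X$ is dense and
open. The chain $G_0\to\dots\to G_s$ extends to a chain of semi-abelian schemes
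over it. Its coarse strata are indexed by $\fC/\Gamma_{n,0}$ in the following
way. The $V'$-stratum lies above $\cA_{V',n}$, and on it $G_0\to G_i$ has
degrees $p^{m_i}$ and $p^{a_i}$ on toric and abelian parts, where $(m,a)$ is the
type of $(V',L^0)$.

\begin{theorem}\label{thm}
Let $g\ge2$, and let $n\ge3$ be prime to $p$. The scheme $\cA^*_{g,n,0}=X^*$ has
the following properties.
\begin{enumerate}
\item[(i)] It is normal and projective over $\Z[1/n]$, and $\cA_{g,n,0}$ is a
dense open subscheme of it. The forgetful map $\cA_{g,n,0}\to\cA_{g,n}$ extends
to $\cA^*_{g,n,0}\to\cA^*_{g,n}$.
\item[(ii)] Each $\omega_i$, $0\le i\le s$, extends to a line bundle on it, and
$\bigotimes_{i=0}^s\omega_i$ is ample.
\item[(iii)] It is canonically isomorphic to
\[
\Proj\Big(\bigoplus_{k\ge0}
\mathrm H^0\big(\cA_{g,n,0}\,,\ \textstyle\bigotimes_{i=0}^s\omega_i^k\big)\Big).
\]
In particular it depends on no cone decomposition and on no other choice.
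\item[(iv)] It has a stratification by locally closed subschemes indexed by
$\fC/\Gamma_{n,0}$, whose $V'$-stratum is canonically isomorphic to
$\cA_{V',n,0}$.
\item[(v)] For every $\Sigma$, the identity of $\cA_{g,n,0}$ extends uniquely to
a morphism $\pi\colon\bA_{g,n,0}\to\cA^*_{g,n,0}$. The inverse image under $\pi$
of the $V'$-stratum is the $V'$-stratum of $\bA_{g,n,0}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertions (i), (ii) and (iv) follow from the construction, Corollary~\ref{open},
Proposition~\ref{rho} and Corollary~\ref{strata}. By (iv), the complement of $X$
in the normal scheme $X^*$ has codimension $g\ge2$. Hence
$\mathrm H^0(X,\cL^k)=\mathrm H^0(X^*,\cL^k)$ for all $k$, and (iii) follows
because $\cL$ is ample. The strata and the isomorphisms $\rho$ are canonical as
well. Indeed, by Proposition~\ref{rho}(ii), they can be read off from the
semistable reduction of the chain along traits of $X^*$ with generic point in
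$X$.

For (v), let $X'$ be the normalization of the closure of $X$ in
$\bA_{g,n,0}\times\tX$. The two projections of $X'$ are proper and birational,
with normal targets. By (S1), applied \'etale locally, the two chains of
semi-abelian schemes have the same pull-back to $X'$. So $\cL^k$ has the same
global sections on $\bA_{g,n,0}$, $X'$, $\tX$ and $X^*$. For large $k$ these
sections generate $\cL^k$ on $X^*$, hence on $X'$, hence on $\bA_{g,n,0}$. They
define $\pi$, which is unique because $X$ is dense.

A point of the $V'$-stratum of $\bA_{g,n,0}$ lifts to $X'$. The image of the
lift in $\tX$ lies above $\cA_{V',n}$ and has the same toric and abelian
degrees. By Proposition~\ref{rho}(ii), $\pi$ sends the point into $Z_{V'}$.
Since the strata cover $\bA_{g,n,0}$ and the $Z_{V'}$ are disjoint,
$\pi^{-1}(Z_{V'})$ is exactly the $V'$-stratum.
\end{proof}

\end{document}
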